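# Metric structure of random networks with an arbitrary backbone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shortest paths in networks made of a fixed graph, the backbone, and random edges with prescribed degrees. The backbone may have short loops, degree correlations, communities or spatial structure. A backbone without edges gives the usual uncorrelated network. We prove that in uniformly supercritical networks with a bounded mean number of random edges per vertex, the distance distribution has a finite width and exponential tails. The constants depend neither on the backbone nor on its size, and no second moment is required. Under conditions of $x\ln x$ type we also find the joint distribution of the distances between any fixed number of vertices, and the mean distance to within $o(1)$.

## I. Introduction

Many networks combine an ordered part with a random one. Examples are a lattice with shortcuts and a population of households with casual contacts. The ordered part is rich in loops and correlations, while the random part makes the network a small world. We ask how distances are distributed in such a network.

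For purely random networks with given degrees, much is known. Newman, Strogatz and Watts [1] estimated the mean distance as $\ln N/\ln z_1$, where $z_1$ is the branching factor. Dorogovtsev, Mendes and Samukhin [2] derived the whole distribution from a functional equation. They concluded that the mean is $\ln N/\ln z_1$ plus a computable constant, and that the width stays finite as $N\to\infty$. Their derivation needs uncorrelated vertices and a finite second moment of the degrees, and they regard the first requirement as its main limitation.

Rigorous limit laws followed for independent degrees with a finite moment of order above two [3], and for related models [4]. Power laws with exponent $2<\gamma<3$ were treated, under regularity assumptions on the tail, in Refs. [5,6]. For continuous random edge lengths, a $q^2\ln q$ condition on the degrees suffices [7]. The mean distance in random regular graphs, including its oscillations, was calculated in Ref. [8].

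Less is known when a fixed graph lies beneath the random edges. For a ring, Bollobás and Chung [9] found the asymptotic diameter, and Barbour and Reinert [10] found the distance distribution. For a general connected graph, Krivelevich, Reichman and Samotij [11] proved that the diameter becomes $O(\ln N)$. Mixing times [12] and percolation [13] have also been studied for general backbones. Within one sample, a finite width follows from the concentration of Lipschitz functions, which is known for expanders, the classical random graph and the ring with shortcuts [14]. That argument does not locate the centre of the distribution or compare different samples.

We take any graph $H$, attach a prescribed positive number of spines (half-edges) to each vertex, and pair the spines uniformly at random. We prove two results.

**(1) The width is finite for every backbone.** Suppose that the mean number of spines is bounded and that the components of $H$ satisfy a uniform Molloy–Reed condition. Then the distance $D$ between two random connected vertices satisfies
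$$P(|D-\bar d|\ge t)\le Ce^{-ct},$$
where $\bar d$ is the ensemble mean and $c,C$ do not depend on $H$ or $N$ (Theorem 1). This removes both restrictions of Ref. [2] from its conclusion about the width.

**(2) The distribution and the constant in the mean are explicit.** Under uniform integrability conditions, the distances between finitely many random vertices are asymptotically distributed as
$$\left\lceil \log_z\frac{(z-1)\beta M\,\mathcal E_{ij}}{Y_iY_j}\right\rceil .$$
Here $M$ is the number of spines and the $\mathcal E_{ij}$ are exponential variables. The numbers $z,\beta$ and the law of the $Y_i$ are determined by how many spines lie at each distance in $H$. The approximation also holds for moments (Theorem 2).

For (1) no tree approximation is available. We show instead that if a distance at most $k$ has probability $e^{-t}$, then nearly all connected pairs lie within $k+O(t)$. For (2) we combine a branching process with a Poisson approximation, in the spirit of Refs. [3,7,10], and use (1) to control the tails.

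Section II defines the model. Section III proves the inequality behind (1). Section IV describes small neighbourhoods, and Section V joins them. The theorems are stated and completed in Section VI. Sections VII and VIII give examples, and Section IX concludes. Two uniform estimates are proved in the Appendices.

## II. Definitions

The backbone $H$ is any graph with $N$ vertices. Vertex $v$ carries $q_v\ge1$ spines, and $M=\sum_vq_v$ is even. The network $G$ consists of $H$ and one edge for each pair of a uniform pairing $\pi$ of the spines. Loops and multiple edges are allowed.

We write $\rho$ and $d$ for distances in $H$ and in $G$. The distance between spines is that between their vertices. Let $U_1,U_2,\dots$ be independent uniform vertices, and put
$$D=d(U_1,U_2),\qquad \bar d=E[D\mid D<\infty].$$

Let $n(s)$ be the number of spines in the component of $H$ that contains the spine $s$. The network is *$R$-supercritical*, for a positive integer $R$, if
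$$M\le RN,\qquad \frac1M\sum_s\min\{n(s)-1,R\}\ge1+\frac1R. \tag{1}$$
The second inequality is a uniform version of the Molloy–Reed criterion [15]. It holds for every connected backbone if $N\ge3$ and $R\ge2$. By the first inequality, a uniform spine $s_i$ of $U_i$ equals any given spine with probability at most $R/M$.

A *step* is an ordered pair $(s,s')$ of distinct spines in one component of $H$. Its *length* is $1+\rho(s,s')$. It describes a path that arrives through $s$, crosses the backbone, and leaves along the random edge at $s'$. Define the growth factor $z>0$ by
$$\frac1M\sum_sw(s)=1,\qquad w(s)=\sum_{s'\ne s}z^{-1-\rho(s,s')}. \tag{2}$$
Give each step of length $n$ the *weight* $z^{-n}/M$, so that the weights sum to one. Let $\mu(n)$ be the total weight of the steps of length $n$, and put
$$\beta=\sum_nn\mu(n),\qquad k_0=\log_z[(z-1)\beta M].$$

A sequence of networks with $N\to\infty$ is *tame* if $M/N$ and $z$ are bounded, $z-1$ and $1-\mu(2)$ are bounded below by a positive constant, and
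$$\lim_{K\to\infty}\sup_N\Big[\frac1M\sum_{s:\,w(s)>K}w(s)\ln w(s)+\sum_{n>K}n\mu(n)\Big]=0. \tag{3}$$
The condition on $\mu(2)$ excludes a parity effect. Since $n(s)-1\ge zw(s)$, a tame sequence satisfies Eq. (1) with a single $R$.

We use two facts about pairings. First, if partners are revealed one at a time by any rule, the unrevealed part remains uniform. After $p$ reveals, $h$ given disjoint pairs of unrevealed spines are all present with probability
$$\prod_{i=1}^h(M-2p-2i+1)^{-1}. \tag{4}$$

Second, a partial pairing $\mathcal P$ can be *forced* into an independent uniform pairing. Keep the pairs that avoid the spines of $\mathcal P$, add $\mathcal P$, and pair the remaining spines uniformly. The result is uniform among pairings that contain $\mathcal P$, because its law is invariant under permutations of the spines outside $\mathcal P$.

## III. Components of arbitrary size

In this section only Eq. (1) is assumed. The positive constants $c,C$ depend only on $R$ and may change from line to line.

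**Proposition 1.** *We have $P(D<\infty)\ge c$. For all integers $k$ and all $t\ge1$,*
$$\min\{P(D\le k),\ P(k+Ct<D<\infty)\}\le Ce^{-t}. \tag{5}$$

We may take $M$ large in terms of $R$. Otherwise finite distances are bounded and $P(U_1=U_2)\ge c$. It suffices to prove Eq. (5) for $D'=d(\sigma,\sigma')$, where $\sigma,\sigma'$ are independent uniform spines, because probabilities for $D$ are at most $R^2$ times those for $D'$.

*Cells.* The vertices of a connected graph can be ordered so that consecutive ones are within distance 3 [16]. List the spines of each component of $H$ in such an order. A list of at most $R$ spines forms one *cell*. Cut each longer list into consecutive cells of between $R+1$ and $2R+1$ spines. (A similar grouping is used in Ref. [11].) Cells have diameter at most $6R$. By Eq. (1), the cell of a uniform spine has mean size at least $2+1/R$.

Let $G_0$ be the graph on cells in which two cells are adjacent if they are consecutive or are joined by a pair. Its degrees are at most $2R+3$, and its components correspond to those of $G$. Spines whose cells are at $G_0$-distance $j$ are within distance $C(j+1)$ in $G$.

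During an exploration, a cell becomes *visited* when one of its spines is selected or found as a partner, or when we declare it visited. The *gain* of a reveal is $b-2$ if the partner lies in a previously unvisited cell of size $b$, and $-2$ otherwise.

Put $\eta=1/[2R(2R+1)^2]$. While at most $\eta M$ cells are visited, the conditional mean gain is at least $1/R-(2R+1)^2\eta=1/(2R)$. Gains are bounded, so the Azuma–Hoeffding inequality gives
$$P\Big(\text{the next $i$ reveals take place and have total gain}<\frac i{4R}\Big)\le e^{-ci}. \tag{6}$$

A *pool* is a queue of unrevealed spines in visited cells. In one *move* we reveal the partner of its first spine and remove both from the queue. If the partner's cell was unvisited, we append its other spines. The change in size is at least the gain. Two pools are *joined* if a move of one finds a partner in the other.

**Lemma 1.** *Suppose that at most $\eta M/2$ cells are visited. Let $A,B$ be disjoint pools with at least $j\ge1$ spines each, and let $J\le cM$. Except with conditional probability $Ce^{-cj}$, at most $CJ$ moves either join the pools or turn them into disjoint pools of at least $J$ spines. Each pool stays within $G_0$-distance $C\ln(2+J/j)$ of its initial spines. Moreover,*
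$$P\big(d(A,B)>C\ln(2+J/j)\big)\le Ce^{-cj}+e^{-J^2/(2M)}. \tag{7}$$

*Proof.* Grow first $A$ and then $B$, stopping if they join. After $i\le j/4$ moves a pool has at least $j/2$ spines. Summing Eq. (6) over $i>j/4$ shows that, except with probability $Ce^{-cj}$, it has at least $c(i+j)$ spines after every number $i$ of moves. Hence it reaches size $J$ within $CJ$ moves.

One pass through the whole queue takes at least $c(i+j)/2$ moves. It therefore multiplies $i+j$ by at least $1+c/2$, while advancing by at most one in $G_0$. This gives the bound on the distance.

Finally, reveal the partners of the spines in the first pool. At least $J/2$ reveals are available, and each hits the second pool with probability at least $J/M$ until one succeeds. ∎

*Starting the pools.* Given any spines $\sigma,\sigma'$, declare the cell of $\sigma$ visited, use it as a pool, and make $j$ moves. Whenever the pool is empty, refill it with a new cell consecutive to one already visited. If there is none, the whole component has been visited. At most $2j+1$ cells are involved, and they are connected in $G_0$. Do the same from $\sigma'$, stopping if a cell of the first exploration is reached.

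By Eq. (6), except with probability $2e^{-cj}$ one of the following holds:

- $d(\sigma,\sigma')=\infty$;
- $d(\sigma,\sigma')\le Cj$;
- we have disjoint pools of at least $j/(4R)$ spines, within $G_0$-distance $2j$ of $\sigma$ and $\sigma'$.

Take $j=\lceil Ct\rceil$ and apply Eq. (7) with $J=\lceil\sqrt{jM}\rceil$. For a constant $C_1$ we get
$$P\big(C_1(\ln M+t)<d(\sigma,\sigma')<\infty\big)\le Ce^{-t}. \tag{8}$$
This argument covers $1\le t\le cM$. For larger $t$ the event is empty, because finite distances are less than $M$.

A fraction at least $1/(2R^2)$ of the spines lie in cells of size three or more. If $\sigma,\sigma'$ lie in different cells and $j$ is a large constant, then with probability at least $c$ the first $j$ moves from both spines all have positive gain. Equation (7) then connects them with probability at least $1/2$. This proves $P(D<\infty)\ge c$.

*From the ensemble to one sample.* Let $Q_k(G)$ be the fraction of ordered pairs of spines within distance $k$ in $G$. Put $\theta=e^{-4t}/16$.

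**Lemma 2.** *If $1\le t\le\frac1{10}\ln M$ and $P(D'\le k)\ge e^{-t}$, then $P(Q_{k+Ct}<\theta)\le Ce^{-t}$.*

*Proof.* Put $r=\lceil k/2\rceil$, $L=\lceil e^{2t}\rceil$ and $n_0=\lfloor\sqrt M/L\rfloor\ge M^{1/4}$.

The *probe* from a root spine works in the graph formed by $H$ and the pairs that this probe has found. Among the spines at distance less than $r$ whose partners it does not know, it takes the first in a fixed order and looks up the partner. It stops when no such spine remains, or after $n_0$ look-ups. If it makes $n_0$ look-ups, it is *full*.

The *range* of a probe is the ball of radius $r$ in its final graph. The range contains all the pairs found. If the probe is not full, its range is the true ball in $G$. A given record of a probe occurs exactly when the root is the specified one and $\pi$ contains the recorded pairs.

Let $p$ be the probability that the probes from two independent uniform roots are not full and have disjoint ranges. This event implies $D'>k$, so $p\le1-e^{-t}$.

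Now take $2L$ independent uniform roots, arranged in $L$ couples. Records with disjoint ranges involve disjoint pairs, at most $2\sqrt M$ in all. By Eq. (4), the joint probability of such records is at most $C$ times the product of the probabilities for the separate couples. Summing over records gives
$$P(\text{all ranges are disjoint and at most one probe is full})\le CLp^{L-1}\le Ce^{-t}.$$

Next run two specified probes, one after the other. If the second touches a cell visited by the first, their roots are within $2r+6R$. Suppose it does not, and both are full. By Eq. (6), except with probability $2e^{-cn_0}$, the cells that each probe entered first through a partner contain at least $2n_0+n_0/(4R)$ spines. At most $2n_0$ of these are revealed. We thus have disjoint pools of at least $n_0/(4R)$ spines within $r+6R$ of the roots.

Equation (7) with $J=\lceil e^t\sqrt M\rceil$ now gives
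$$P(\text{both probes are full and their roots are farther apart than }k+Ct)\le Ce^{-cn_0}+e^{-e^{2t}/2}.$$
The sum over the at most $2L^2$ choices of two probes is at most $Ce^{-t}$.

So with probability at least $1-Ce^{-t}$, some two roots are within $k+Ct$. Given $G$, this event has probability at most $2L^2Q_{k+Ct}$, which is below $1/2$ when $Q_{k+Ct}<\theta$. The lemma follows. ∎

*From a few pairs to almost all pairs.*

**Lemma 3.** *If $0\le k\le2C_1\ln M$ and $1\le t\le c\ln M$, then*
$$P(k+Ct<D'<\infty)\le P(Q_k<\theta)+Ce^{-t}.$$

*Proof.* Start pools from $\sigma,\sigma'$ with $j=\lceil Ct\rceil$, and grow them to size $J=\lceil e^{6t}\rceil$. Except with probability $Ce^{-t}$, either $D'=\infty$, or $D'\le Ct$, or we obtain distinct unrevealed spines $x_1,\dots,x_J$ and $x'_1,\dots,x'_J$ within $Ct$ of $\sigma$ and $\sigma'$.

In the last case let $F$ consist of these spines and all revealed spines. Otherwise put $F=\emptyset$. Then $|F|\le CJ$, and $F$ lies within $G_0$-distance $Ct$ of the roots. The roots are uniform and $G_0$ has bounded degrees, so every spine $s$ satisfies
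$$P(s\in F)\le e^{Ct}/M.$$

Take an independent uniform pairing $\pi'$ and independent uniform spines $\xi_i,\xi'_i$ for $i\le J$. Except with probability $CJ^2/M$, these spines are distinct and outside $F$. Each such outcome has probability $M^{-2J}$, which is no more than its probability as the list of partners of the $x_i,x'_i$. We may therefore use them as those partners. Complete $\pi$ by forcing all the pairs chosen so far into $\pi'$.

Call $(s,s')$ *linked* if $H\cup\pi'$ has a path of length at most $k$ between them that uses neither the pair at $s$ nor the pair at $s'$. Fix one such path for each linked couple, as a function of $\pi'$.

A shortest path can use the pair at $s$ only as its first edge. If it does, delete that edge and replace $s$ by $\pi'(s)$. Then do the same at the other end. This maps couples within distance $k$ to linked couples, at most four to one. Hence, if $Q_k(H\cup\pi')\ge\theta$, some $(\xi_i,\xi'_i)$ is linked except with probability $e^{-J\theta/4}\le Ce^{-t}$.

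The path of a linked couple $(\xi_i,\xi'_i)$ survives the forcing unless it uses a spine of $F$ or one of the $\xi_l,\xi'_l$ with $l\ne i$. It uses at most $2k$ spines and is independent of those sets. The probability that any of these paths is destroyed is thus at most
$$2kJ(e^{Ct}+2J)/M.$$
This quantity and $CJ^2/M$ are at most $e^{-t}$ if $c$ is small. A surviving path gives $D'\le k+Ct$. ∎

To finish Proposition 1, suppose $P(D'\le k)\ge e^{-t}$, so that $k\ge0$. If $k\le C_1\ln M$ and $t\le c\ln M$, apply Lemma 2, and then Lemma 3 with $k+Ct$ in place of $k$. Otherwise $k+Ct\ge C_1(\ln M+t)$ for large $C$, and Eq. (8) applies. This proves Eq. (5).

## IV. Microscopic components

In this section and the next, the sequence of networks is tame. Constants may depend on the sequence.

We compare the neighbourhood of a vertex with a branching process. Each individual $x$ has a spine, a time $t_x$, and a *label*. The label is an independent uniform spine and represents the partner. For each step from the label to a spine $s'$, the individual has a child with spine $s'$. The child's time is $t_x$ plus the length of the step.

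For one ancestor at time zero, let $W_n$ be the sum of $z^{-t_x}$ over generation $n$. By Eq. (2) this is a martingale, of the kind studied in Refs. [17,18]. Appendix A shows that its limit $W$ has mean one and is uniformly integrable in $N$. Conditioning on the first label gives, for $f(y)=Ee^{-yW}$,
$$f(y)=\frac1M\sum_s\prod_{s'\ne s}f\big(yz^{-1-\rho(s,s')}\big),\qquad f(0)=1,\quad f'(0)=-1. \tag{9}$$
Appendix A also shows that no other Laplace transform solves Eq. (9).

Fix $m\ge2$ and attach independent trees to $U_1,\dots,U_m$. The first generation of the $i$-th tree consists of all spines $s$ in the $H$-component of $U_i$, with times $1+\rho(U_i,s)$. We regard these spines, except $s_i$ itself, as reached by steps from $s_i$. With $W^{(s)}$ the limits of their subtrees, put
$$Y_i=\sum_sz^{-\rho(U_i,s)}W^{(s)},\qquad g(y)=Ee^{-yY_i}=\frac1N\sum_v\prod_sf\big(yz^{-\rho(v,s)}\big). \tag{10}$$

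Call a step *good* if its length is at most $0.01\log_zM$ and $w\le M^{0.01}$ at both ends. Other steps are *bad*. Goodness is symmetric, and at most $M^{0.02}$ good steps leave any spine. The steps leaving $s$ have total weight $w(s)/M$, as do those entering it. Equation (3) therefore gives
$$\kappa:=\text{total weight of the bad steps}=o(1/\ln M). \tag{11}$$

Let $u(n)=\sum_{h\ge0}\mu^{*h}(n)$ be the total weight of the sequences of steps of total length $n$. Let $\tilde u(n)$ be the same quantity for good steps. Both vanish for $n<0$. Then
$$u(n)\le1,\qquad 0\le u(n)-\tilde u(n)\le n\kappa,\qquad \lim_{n\to\infty}\sup_N\Big|u(n)-\frac1\beta\Big|=0. \tag{12}$$
The first bound holds because $u(n)$ is a renewal probability. The second follows by summing over the starting time of a bad step. The limit is proved in Appendix B.

An individual is *explored* if it is reached by good steps only and its time is at most $a=\lfloor0.1\log_zM\rfloor$. The *frontier* $A_i$ consists of the individuals of the $i$-th tree that are reached by good steps only and are the first in their line of descent with time above $a$. Put
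$$T_i=z\sum_{x\in A_i}z^{-t_x}.$$
Let $\mathcal S$ consist of the spines and labels of the explored individuals and the spines of the frontiers.

**Lemma 4.** *(a) $E|T_i-Y_i|\to0$, and $EY_i$ is bounded.*

*(b) The trees and $\pi$ can be coupled so that the following holds with probability $1-o(1)$. The spines listed in $\mathcal S$ are distinct and number at most $M^{0.14}$. No good step joins spines of $\mathcal S$ from different trees. The spine of every explored individual is paired with its label. Given the trees, the rest of $\pi$ is uniform.*

*Proof.* (a) Call $\sum z^{-t_x}$ the *mass* of a set of individuals. The first generation has mass $z^{-1}+w(s_i)$, with mean at most $1+R$. So $EY_i\le z(1+R)$. By Eq. (12), the individuals with any given time also have mean mass at most $1+R$.

Define $A_i^*$ like $A_i$, but allow bad steps. Mean mass is conserved from parent to children. Summing over the first bad step in a line shows that $A_i^*\setminus A_i$ has mean mass at most $R\kappa+(1+R)a\kappa=o(1)$.

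We also have $Y_i=z\sum_{x\in A_i^*}z^{-t_x}W^{(x)}$, with conditionally independent copies $W^{(x)}$ of $W$. By uniform integrability, $W-1$ is a bounded centred variable plus one of arbitrarily small $L^1$ norm. The bounded parts contribute variance $O(z^{-a})$, since $t_x>a$. This proves (a).

(b) Draw the $s_i$, and then the labels of the explored individuals in order of time. The expected number of draws is $O(z^a)$, so with probability $1-o(1)$ there are at most $M^{0.11}$. The probability that one of the first $M^{0.11}$ draws falls within three good steps of an earlier draw is $O(M^{0.22+0.06-1})$. Outside these events, the statements about $\mathcal S$ hold.

Use each label as the partner for as long as this is admissible, and complete the pairing uniformly afterwards. A uniform spine conditioned to be admissible is a uniform admissible partner, so $\pi$ has the correct law. ∎

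## V. Sewing the trees together

**Proposition 2.** *For integers $k_{ij}=k_0+O(1)$,*
$$P\big(d(U_i,U_j)>k_{ij}\text{ for all }i<j\le m\big)=E\exp\Big(-\sum_{i<j}z^{k_{ij}-k_0}Y_iY_j\Big)+o(1). \tag{13}$$

The rest of this section is the proof. Put $k=1+\max k_{ij}$, so that $z^k=O(M)$.

*Runs.* An *anchor* is a set of spines $x$ with assigned lengths $t_x$. Its mass is $\sum z^{-t_x}$. A *run* between two anchors is a sequence of spines
$$x_1,y_1,\dots,x_h,y_h,\qquad h\ge1,$$
with $x_1$ in the first anchor, $y_h$ in the second, and each $(y_l,x_{l+1})$ a good step. Its length is $t_{x_1}+t_{y_h}$ plus the lengths of these steps. Its weight is $M^{-h}$. It is *present* if its spines are distinct and every $\{x_l,y_l\}$ is a pair of $\pi$.

By Eq. (4), $h=O(\ln M)$ disjoint pairs of unrevealed spines are present with probability $(1+o(1))M^{-h}$. This holds both before and after the exploration of Lemma 4.

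By the definition of the step weights, the runs of length $n$ have total weight
$$\frac{z^n}M\sum_{x,y}z^{-t_x-t_y}\,\tilde u(n-t_x-t_y), \tag{14}$$
where $x,y$ range over the two anchors. If bad steps are admitted, $u$ replaces $\tilde u$.

*Only good steps matter.* A path inside $H$ is unlikely to be short enough. By Eq. (3),
$$P(\rho(U_i,U_j)<k)\le\frac{R^2}M\Big[1+\sum_{n\le k}z^n\mu(n)\Big]=o(1).$$
Any other shortest path gives a present run, with bad steps admitted, between the first generations of the two trees. The run has length $d(U_i,U_j)+1$.

These two anchors are independent. Each has mean mass at most $1+R$, of which at most $R\kappa$ comes from bad steps. By Eqs. (11), (12) and (14), the expected number of such runs of length at most $k$ that involve a bad step is $O(k\kappa)=o(1)$.

*Bridges.* Now condition on the trees. Assume the event of Lemma 4(b), and assume $T_i\le K$ for all $i$. The constant $K$ will tend to infinity at the end.

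We use two kinds of anchor: a frontier, and the ends of the good steps from a given spine, with the lengths of those steps. Both have mass at most $M^{0.01}$. By Eq. (14), the runs of length $n$ between two such anchors have total weight at most
$$z^nM^{-0.98}. \tag{15}$$

A *bridge* is a run from $A_i$ to $A_j$, with $i<j$ and length at most $k_{ij}+1$, whose spines are distinct and unrevealed. A present bridge implies $d(U_i,U_j)\le k_{ij}$.

Conversely, take a shortest path of length at most $k_{ij}$ that uses a random edge and only good steps. It follows the $i$-th tree until it reaches $A_i$. It cannot end earlier, because the explored trees are disjoint and no good step joins them. The same holds from the other end. Its middle part is therefore a run from $A_i$ to $A_j$ whose first and last pairs are unrevealed.

If this run contains a revealed pair, it contains two disjoint runs of unrevealed pairs, each joining a frontier to the anchor of a spine of $\mathcal S$. By Eq. (15), the expected number of such configurations is
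$$O(k^2|\mathcal S|^2z^kM^{-1.96})=o(1).$$
Thus, up to probability $o(1)$, the event in Eq. (13) is the absence of present bridges.

*The mean number of bridges.* Frontier times are at most $0.11\log_zM$. Summing Eq. (14) over $n$ and using Eq. (12), the runs between frontiers with the permitted lengths have total weight
$$\Lambda=\sum_{i<j}z^{k_{ij}-k_0}T_iT_j+o(1). \tag{16}$$

Consider those of these runs in which some step has an end in a set of at most $b$ spines. The set may depend on the other steps. Their total weight is
$$O(k^2bM^{-0.99}). \tag{17}$$
Indeed, the good steps with a given end have weight at most $2M^{-0.99}$. Sum over this step first, then over the other steps, its position, and the number of steps.

Call a bridge *clean* if only its two ends lie in $\mathcal S$ and the only good steps between its spines are its own steps and their reverses. If a run counted in Eq. (16) is not a clean bridge, one of its steps has an end within one good step of $\mathcal S$ or of an end of another step. Equation (17) with $b=O(M^{0.16})$ shows that such runs have total weight $o(1)$.

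We may therefore count only clean bridges. The number $X$ of present clean bridges has mean $\lambda=\Lambda+o(1)=O(1)$.

*Poisson approximation.* Let $p_\alpha$ be the probability that the clean bridge $\alpha$ is present. The Stein–Chen coupling bound [19, Theorem 1.B] gives
$$|P(X=0)-e^{-\lambda}|\le\sum_\alpha p_\alpha E|X-X_\alpha|$$
whenever $X_\alpha+1$ has the law of $X$ conditioned on the presence of $\alpha$.

Construct $X_\alpha$ by forcing $\alpha$ into the unrevealed pairing. Only bridges that share a spine with $\alpha$ can be lost. We have $|X-X_\alpha|=2(X-X_\alpha)_++X_\alpha-X$ and $\sum_\alpha p_\alpha EX_\alpha=E[X(X-1)]$. Hence
$$|P(X=0)-e^{-\lambda}|\le2\sum_{\alpha\cap\alpha'\ne\emptyset}p_\alpha p_{\alpha'}+E[X(X-1)]-\lambda^2. \tag{18}$$

The clean bridges through a given frontier spine have weight $O(z^{-a})$, by Eq. (14). Those through any other spine have weight $O(k^2M^{-0.99})$, by Eq. (17). So the sum in Eq. (18) is $O(kM^{-0.1})$. Disjoint bridges contribute at most $(1+o(1))\lambda^2$ to $E[X(X-1)]$.

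It remains to treat two present bridges $\alpha\ne\alpha'$ that share a spine, and hence a pair. Fix $\alpha$. Split $\alpha'$ into maximal stretches of shared pairs and $r$ maximal runs of new pairs.

Because $\alpha$ is clean, each shared stretch is an interval of $\alpha$, traversed in one of the two directions. There are at most $(2k)^2$ choices for it. We have $r\ge1$, since an interval with both ends in frontiers is all of $\alpha$.

The new runs lie between anchors of the two kinds above, and their lengths add up to at most $k$. If $r=1$, the first or last pair of $\alpha'$ is shared. A frontier time is then not counted, so the length is at most $k-a$. By Eq. (15), the expected number of such $\alpha'$, given $\alpha$, is at most
$$C(2k)^5z^{k-a}M^{-0.98}+C\sum_{r\ge2}(2k)^{3r+2}z^kM^{-0.98r}=o(1).$$

Therefore $P(X=0)=e^{-\Lambda}+o(1)$. Average over the trees, use Lemma 4(a), and let $K\to\infty$. This proves Eq. (13). ∎

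## VI. General results

**Theorem 1.** *For each $R$ there are $c,C>0$ such that every $R$-supercritical network satisfies*
$$P\big(|D-\bar d|\ge t\mid D<\infty\big)\le Ce^{-ct}\qquad(t\ge0). \tag{19}$$
*In particular, the conditional variance of $D$ is bounded by a function of $R$ alone.*

*Proof.* Suppose a variable satisfies Eq. (5), and that for an integer $k_1$ and an integer constant $K_0$ both $P(D\le k_1+K_0)$ and $P(k_1-K_0\le D<\infty)$ are at least $c$. For large $t$, apply Eq. (5) with $k=k_1+K_0$ and with $k=\lfloor k_1-K_0-Ct\rfloor-1$. In each case one of the two probabilities exceeds $Ce^{-t}$, so the other is at most $Ce^{-t}$. Thus the finite values of the variable have exponential tails about $k_1$.

By Proposition 1, this applies to $D$ with $k_1$ a conditional median. It follows that $|\bar d-k_1|\le C$, which gives Eq. (19). ∎

For the exact law, find $z$ from Eq. (2), solve Eq. (9), and form $g$ by Eq. (10). Let the $Y_i$ have Laplace transform $g$ and let the $\mathcal E_{ij}$ be exponential with mean one, all independent. Define
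$$\hat D_{ij}=\Big\lceil k_0+\log_z\frac{\mathcal E_{ij}}{Y_iY_j}\Big\rceil, \tag{20}$$
with $\hat D_{ij}=\infty$ if $Y_iY_j=0$. Write $\hat D=\hat D_{12}$, and let $\tilde E$ denote expectation conditioned on $Y>0$.

**Theorem 2.** *For a tame sequence and fixed $m$, the total variation distance between the arrays $(d(U_i,U_j))_{i<j\le m}$ and $(\hat D_{ij})_{i<j\le m}$ tends to zero. For some $c>0$,*
$$\sum_{k\in\mathbb Z}e^{c|k-k_0|}\,\big|P(D=k)-P(\hat D=k)\big|\to0. \tag{21}$$
*With $\gamma_e$ the Euler constant and $\omega_n=2\pi n/\ln z$, the mean distance is*
$$\bar d=\frac{\ln[(z-1)\beta M]-\gamma_e-2\tilde E\ln Y}{\ln z}+\frac12+\Omega+o(1), \tag{22}$$
*where*
$$\Omega=\sum_{n\ge1}\frac1{\pi n}\,\mathrm{Im}\Big[e^{2\pi\mathrm ink_0}\,\Gamma(1+\mathrm i\omega_n)\big(\tilde EY^{-\mathrm i\omega_n}\big)^2\Big]. \tag{23}$$

*Proof.* The expectation in Eq. (13) equals $P(\hat D_{ij}>k_{ij}\text{ for all }i<j)$. So the joint laws agree asymptotically in every bounded window about $k_0$, and we need only control the tails.

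We first show that $\hat D$ satisfies Eq. (5), with the same constants as $D$. Fix one backbone of the sequence, with its spines. Take $\lceil z^l\rceil$ disjoint copies of it as a new backbone. Copying does not change Eq. (1), $z$, $\mu$, or the laws of $w$ and $Y$. As $l\to\infty$, these networks form a tame sequence in which $k_0$ is replaced by $k_0+l+o(1)$.

By Proposition 2, their distances $D^{(l)}$ satisfy $P(D^{(l)}>k+l)\to P(\hat D>k)$ for every integer $k$. Applying Eq. (5) to $D^{(l)}$ gives, for each finite $k'$,
$$\min\{P(\hat D\le k),\ P(k+Ct<\hat D\le k')\}\le Ce^{-t}.$$
Now let $k'\to\infty$.

Next, $EY$ is bounded, and $Y$ dominates a copy of $W$, which is uniformly integrable with mean one. Hence $P(|\hat D-k_0|\le K_0)\ge c$ for some constant $K_0$. By Proposition 2, the same holds for $D$ when $N$ is large.

The argument of Theorem 1 now gives uniform exponential tails about $k_0$ for the finite values of both $D$ and $\hat D$. Together with Proposition 2, this proves Eq. (21). It also proves the total variation statement, because an entry above $k_0+K$ is infinite except with probability $Ce^{-cK}$.

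Equation (21) gives $\bar d=E[\hat D\mid\hat D<\infty]+o(1)$. The tail bound and independence show that $\tilde E|\ln Y|$ is finite. For noninteger $x$,
$$\lceil x\rceil=x+\frac12+\sum_{n\ge1}\frac{\sin2\pi nx}{\pi n},$$
and the partial sums of the series are uniformly bounded. Insert Eq. (20), and use $E\ln\mathcal E=-\gamma_e$ and $E\mathcal E^{\mathrm i\omega}=\Gamma(1+\mathrm i\omega)$. This gives Eqs. (22) and (23). ∎

These formulas also describe a single sample. Since $\hat D_{12}$ and $\hat D_{34}$ are independent, the fraction of vertex pairs at any given distance has variance tending to zero. Combined with the tail bound, this shows that the average distance between connected vertices of $G$ differs from $\bar d$ by a quantity that tends to zero in probability.

## VII. Networks with a homogeneous backbone

Let $H$ be any connected vertex-transitive graph of degree at most $\Delta$, with $q$ spines at each vertex. Both $\Delta$ and $q$ are fixed. Let $S_r$ be the number of vertices at distance $r$ from a given one, and put $\Sigma(x)=\sum_{r\ge0}S_rx^r$. Then $w\equiv1$ and $W=1$, so
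$$Y=q\Sigma(1/z)=z+1,\qquad \beta=1+qz^{-2}\Sigma'(1/z).$$

Every such sequence is tame. For $N>\Delta+1$ we have $S_1\ge2$, $S_2\ge1$ and $S_r\le\Delta^r$. These give $\sqrt2\le z\le q+\Delta$ and $\mu(3)\ge z^{-3}$. The numbers $S_rz^{-r}$ are submultiplicative and sum to at most $z+1$. One of them with $r\le2z+2$ is therefore at most $1/2$, so they decay exponentially, uniformly in $H$. This gives Eq. (3).

Theorem 2 yields, uniformly in the integer $k$,
$$P(D>k)=\exp\Big[-\frac{(z+1)^2z^k}{(z-1)\beta qN}\Big]+o(1). \tag{24}$$
The lower tail of this law is exponential, so Eq. (19) cannot be improved to a faster decay.

For the periodic square lattice with $q=1$, we have $\Sigma(x)=(1+x)^2/(1-x)^2$, up to corrections exponentially small in the side length. Then $z=3$ and $\beta=3$ to the same accuracy, and
$$P(D>k)=\exp\Big(-\frac{8\cdot3^k}{3N}\Big)+o(1),\qquad \bar d=\frac{\ln(3N/8)-\gamma_e}{\ln3}+\frac12+\Omega+o(1). \tag{25}$$
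All degrees in this network equal five. An uncorrelated network with the same degrees has $z_1=4$, so the loops of the backbone change even the leading term.

## VIII. Networks with inhomogeneous degrees

*The uncorrelated network.* If $H$ has no edges, then $z=z_1=\overline{q^2}/\bar q-1$ and $\beta=1$. The sequence is tame if $q^2\ln q$ is uniformly integrable and $z_1-1$ is bounded below by a positive constant. Let $\phi$ be the generating function of the degrees and $\phi_1=\phi'/\phi'(1)$. Equations (9) and (10) become
$$f(y)=\phi_1[f(y/z_1)],\qquad g(y)=\phi[f(y)],$$
which are the equations of Ref. [2]. The mean given there treats the distance as a continuous variable, and so omits the terms $\frac12+\Omega$ of Eq. (22).

*Fat tails.* Suppose that $H$ has no edges, $M/N$ is bounded, and the degree distribution converges to one with an infinite second moment. Then Eq. (1) holds for some $R$ and all large $N$. Theorem 1 thus covers $2<\gamma\le3$ with any diverging cut-off, as well as irregular tails. Equation (22) can fail here: $\log_zM$ may be bounded while distances grow as $\ln\ln N$ [5].

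*Arbitrary correlations.* Let $H$ be any graph with degrees between 1 and $\Delta$, and give each vertex a fixed number $q\ge\max(\Delta,2)$ of spines. Equation (2) implies $z\ge q-1+q/z$, so $z\ge q$. As before, $z\le q+\Delta$. Spheres of radius $r\ge1$ have at most $\Delta(\Delta-1)^{r-1}$ vertices, so $w$ is bounded and $\mu$ decays exponentially. Also $\mu(1)=(q-1)/z$. Theorem 2 therefore applies, whatever the correlations and clustering of $H$.

*A small perturbation of any graph.* Let $H_0$ be any connected graph with $n$ vertices, with no bound on its degrees, and fix $0<\varepsilon\le1$. Add $n/\varepsilon+O(1)$ isolated vertices, and give every vertex one spine. The pairs inside $H_0$ form a uniform partial matching of random size, with about $\varepsilon n/(2+2\varepsilon)$ edges on average. The other pairs do not affect distances between vertices of $H_0$.

For large $n$, Eq. (1) holds with $R=\lceil4/\varepsilon\rceil$, and $H_0$ contains a fixed fraction of the vertices. By Theorem 1, this sparse matching makes the width of the distance distribution on $H_0$ bounded in terms of $\varepsilon$ alone.

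## IX. Conclusions

The near equidistance of vertices found in Ref. [2] needs neither a locally tree-like structure, nor uncorrelated vertices, nor a finite second moment. It holds on every backbone under condition (1). For tame sequences the backbone enters only through $z$, $\beta$ and the solution of Eqs. (9) and (10). These determine the joint law of the distances and the mean distance up to $o(1)$.

Our results have three limitations. Every vertex must carry a spine. Theorem 2 gives no rate of convergence. Outside the tame class, Theorem 1 shows that distances concentrate at $\bar d$, but gives no formula for $\bar d$.

## Appendix A: The limit of the branching process

Fix $K>1$. Delete the descendants of every individual of generation $i$ whose label has $w>Kz^{i/2}$. Let $W'_n\le W_n$ be the remaining mass of generation $n$. With $w$ evaluated at a uniform spine,
$$E(W_n-W'_n)\le\sum_{i\ge0}E[w;\,w>Kz^{i/2}]\le E[w(1+2\log_zw);\,w>K].$$
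By Eq. (3), this tends to zero as $K\to\infty$, uniformly in $n$ and $N$.

Given the past, $W'_{i+1}$ has mean at most $W'_i$. Times in generation $i$ are at least $i$, so its conditional variance is at most
$$Kz^{i/2}\sum_xz^{-2t_x}\le Kz^{-i/2}W'_i.$$
Hence $E(W'_n)^2\le1+K/(1-z^{-1/2})$. The two bounds show that the $W_n$ are uniformly integrable in both $n$ and $N$. So $EW=1$, and the limits $W$ are uniformly integrable.

For uniqueness, let two Laplace transforms $f_1,f_2$ solve Eq. (9), and put $\delta(y)=|f_1(y)-f_2(y)|/y$. Then $\delta$ is bounded and $\delta(0+)=0$. Equation (9) gives
$$\delta(y)\le\sum_n\mu(n)\delta(yz^{-n})\le\sup_{0<y'\le y/z}\delta(y').$$
Iteration gives $\delta=0$.

## Appendix B: A uniform renewal theorem

We prove the limit in Eq. (12). By Eq. (3), the tail sequences $r(n)=\sum_{l>n}\mu(l)$, $n\ge0$, have compact closure in $\ell^1$. We first show that every distribution $\mu^\circ$ corresponding to this closure is aperiodic.

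Suppose $\mu^\circ(n)>0$ with $n\ge3$. Let $B$ be the set of spines that have a spine at distance exactly $n-1$ in $H$. Then $\mu(n)\le M^{-1}\sum_{s\in B}w(s)$. By uniform integrability, $|B|/M$ is bounded below along networks for which $\mu\to\mu^\circ$.

Every vertex carries a spine, so each $s\in B$ also has a spine at distance $n-2$. Thus $\mu(n-1)\ge z^{1-n}|B|/M$, and $\mu^\circ(n-1)>0$. If there is no such $n$, then $\mu^\circ(1)>0$, because $\mu^\circ(2)<1$. In both cases $\mu^\circ$ is aperiodic.

It follows that, throughout the closure,
$$\hat r(x)=\sum_nr(n)x^n=\frac{1-\sum_n\mu(n)x^n}{1-x}$$
has no zero in the closed unit disc. Wiener's lemma states that the reciprocal of such an absolutely summable power series is again absolutely summable. Its use in renewal theory goes back to Ref. [20].

Inversion is continuous in the convolution algebra $\ell^1$. So the coefficient sequences of $1/\hat r$ form a compact set and have uniformly small tails. These coefficients are $u(n)-u(n-1)$, and their sum is $1/\hat r(1)=1/\beta$. This proves the limit.

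## References

[1] M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. E **64**, 026118 (2001).

[2] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, *Metric structure of random networks*, Nucl. Phys. B **653**, 307 (2003).

[3] R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[4] H. van den Esker, R. van der Hofstad and G. Hooghiemstra, J. Stat. Phys. **133**, 169 (2008).

[5] R. van der Hofstad, G. Hooghiemstra and D. Znamenski, Electron. J. Probab. **12**, 703 (2007).

[6] R. van der Hofstad and J. Komjáthy, J. Stat. Phys. **169**, 223 (2017).

[7] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, Ann. Probab. **45**, 2568 (2017).

[8] I. Tishby, O. Biham, R. Kühn and E. Katzav, J. Phys. A **55**, 265005 (2022).

[9] B. Bollobás and F. R. K. Chung, SIAM J. Discrete Math. **1**, 328 (1988).

[10] A. D. Barbour and G. Reinert, Random Struct. Algorithms **19**, 54 (2001); Electron. J. Probab. **11**, 1234 (2006).

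[11] M. Krivelevich, D. Reichman and W. Samotij, SIAM J. Discrete Math. **29**, 1654 (2015).

[12] J. Hermon, A. Sly and P. Sousi, Ann. Probab. **50**, 203 (2022).

[13] R. van der Hofstad, J. S. H. van Leeuwaarden and C. Stegehuis, *Hierarchical configuration model*, arXiv:1512.08397.

[14] L. Addario-Berry, S. Janson and C. McDiarmid, Combin. Probab. Comput. **23**, 477 (2014).

[15] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).

[16] M. Sekanina, Publ. Fac. Sci. Univ. Brno **412**, 137 (1960); J. J. Karaganis, Canad. Math. Bull. **11**, 295 (1968).

[17] J. D. Biggins, J. Appl. Probab. **14**, 25 (1977).

[18] O. Nerman, Z. Wahrsch. Verw. Gebiete **57**, 365 (1981).

[19] A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation* (Oxford University Press, 1992).

[20] P. Erdős, W. Feller and H. Pollard, Bull. Amer. Math. Soc. **55**, 201 (1949).
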